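\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\app#1{{Appendix~\ref{#1}}}
\def\sect#1{{Section~\ref{#1}}}
\def\eq#1{{Eq.~(\ref{#1})}}
\def\dd{\mathrm{d}}
\def\pp{\partial}
\def\nn{\nonumber}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\one{\mathbf{1}}

\begin{document}

\title{Modular Flow and Temperature in Local Rindler Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask in what sense a local Rindler horizon is hot when neither the spacetime nor the state has any symmetry. A state is thermal for its own modular flow, so the question is whether this flow follows an observer with acceleration $a$ in a frame of size $L$. We prove that it does as $aL\to\infty$, for any scalar quantum field, interacting or not, with a Wightman scaling limit. Under this hypothesis, the result settles the conjecture that modular flow becomes a boost near the edge of a region. For the Klein--Gordon field in any Hadamard state we bound the error at rapidity $\eta$ by $Ce^{|\eta|}/aL$, in norms weighted by a power of the modular operator. The power of $aL$ is optimal and the weight cannot be dropped.
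\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The thermodynamic approach to gravity assigns a temperature $a/2\pi$ to the horizon of a highly accelerated observer at every event of spacetime \cite{jacobson,paddy}. In flat spacetime this is the Unruh effect \cite{unruh}. Its strongest form is the theorem of Bisognano and Wichmann \cite{bw}. A faithful state on the algebra of a region is thermal for exactly one evolution, its \emph{modular flow}, and for the vacuum in a wedge this flow is the boost. There are similar results for invariant states on spacetimes with Killing horizons \cite{sewell,kw}. A generic spacetime, however, has no boost symmetry and no vacuum.

Singh \cite{singh} addressed the local problem by restricting the Bogoliubov integrals to a patch of size $L$, and recovered the thermal coefficients for $aL\gg1$. That computation uses flat modes on a null line, so the curvature and the choice of state do not enter it. Local temperatures have also been extracted from scaling limits of correlation functions \cite{hns,fh,mp,kpv} and from detector response \cite{hari}. Recent modular treatments of local horizons \cite{dm,basso} work in an exactly boost invariant reference theory. These approaches do not determine the modular flow of the actual state.

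That flow cannot be exactly geometric without a conformal symmetry. It has long been expected to become a boost \emph{near the edge} of the region. Sorce \cite{sorce} records this as an unproven conjecture, for which even the right sense of approximation was unclear. The closest theorem we know is due to Fredenhagen \cite{fredenhagen}, who proved it for a double cone in the Minkowski vacuum by enclosing the cone in a wedge. The related estimates of \cite{by,hollands} also need a comparison algebra whose modular flow is known, and \cite{bp} treats perturbations of a conformal vacuum. On curved spacetimes, scaling limits have been used to find the type of the local algebras \cite{wollenberg,verch}.

We prove here that the modular flow converges to the local boost, with no symmetry and no comparison algebra. For an interacting field the existence of a scaling limit is a hypothesis. For the Klein--Gordon field it is automatic in every Hadamard state, and we obtain the optimal rate of convergence. The estimate covers almost the whole time that the observer spends in the local frame.

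The paper is organized as follows. \sect{sec:modular} collects what we need from modular theory. In \sect{sec:zoom} we set up the local frame and prove convergence. In \sect{sec:timing} we find the rate for the Klein--Gordon field and state in what sense it is sharp. The longer derivations are in the appendices.

\section{The Unruh effect from a modular perspective}
\label{sec:modular}

Let $\cM$ be the von Neumann algebra of a region, acting on a Hilbert space $\cH$, and let $\Omega$ be the state vector. We use the real subspaces \cite{rvd,cll}
\begin{align}
H&=\overline{\{A\Omega:\ A=A^*\in\cM\}},\nn\\
H'&=\{\psi:\ \mathrm{Im}\langle\psi,H\rangle=0\}.
\end{align}
The second contains $B\Omega$ for every hermitian $B$ in the commutant $\cM'$. For the real inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$, the orthogonal complement of $H$ is $iH'$.

Suppose first that $\Omega$ is cyclic and separating. The map $A\Omega\mapsto A^*\Omega$ has closure $S=J\Delta^{1/2}$, and we write $\Delta=e^{-2\pi K}$. Then $JKJ=-K$ and
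\begin{equation}
\label{J}
J\psi=e^{-\pi K}\psi\ \text{ on }H,\qquad J\psi=e^{\pi K}\psi\ \text{ on }H'.
\end{equation}
The modular flow $e^{i\eta K}$ preserves $\Omega$, $H$ and $H'$. It acts on $\cM$ by automorphisms, for which the state obeys the Kubo--Martin--Schwinger (KMS) condition at inverse temperature $2\pi$. If $P$ is the real orthogonal projection onto $H$, the formula of Rieffel and Van Daele \cite{rvd} reads
\begin{equation}
\label{rvd}
\varrho\equiv\tfrac12(P-iPi)=(1+\Delta)^{-1}.
\end{equation}

We shall not need to assume that $\Omega$ is cyclic and separating. In general $\cH$ is the orthogonal sum of $H\cap iH$, of $(H+iH)^\perp$, and of a remainder on which the above holds for the state reduced to its support. On the first two summands $\varrho$ equals $1$ and $0$. There we assign $K=+\infty$ and $K=-\infty$ in spectral projections, and set $e^{i\eta K}$ and the powers of $\Delta$ to zero. In all cases \eq{J} gives, for $\psi\in H$ and $0<\alpha\le1/2$,
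\begin{equation}
\label{tails}
\|\Delta^\alpha\psi\|\le\|\psi\|,\qquad
\|\one_{K<-n}\psi\|\le e^{-\pi n}\|\psi\|.
\end{equation}
The same holds on $H'$ with $K$ replaced by $-K$.

In Minkowski spacetime we write $x=(u,v,y^1,y^2)$ and $ds^2=\dd u\,\dd v-\dd y^2$. The two wedges and the boosts are
\begin{gather}
W_+=\{u<0<v\},\qquad W_-=\{v<0<u\},\nn\\
\Lambda_\eta x=(e^{-\eta}u,e^{\eta}v,y).
\end{gather}
Consider a hermitian scalar Wightman field $\phi_0$ with vacuum $\Omega_0$ and boost unitaries $e^{i\eta K_0}$. Let $H_0$ be the closure of the vectors $A_0\Omega_0$, where $A_0$ is a hermitian polynomial in fields smeared in $W_+$. The Bisognano--Wichmann theorem \cite{bw} says two things. The modular operator of $H_0$ is $e^{-2\pi K_0}$, with no infinite parts. Moreover, $H_0'$ is the closure of the corresponding vectors for $W_-$.

\section{Zooming in}
\label{sec:zoom}

Take any event $\cP$ of a smooth, globally hyperbolic, four-dimensional spacetime, and any smooth spacelike two-surface $\cS$ through it. The light rays orthogonal to $\cS$ form two null hypersurfaces, which are the local Rindler horizons.

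We call a chart $X=(U,V,Y^1,Y^2)$ centred at $\cP$ \emph{adapted} if $ds^2=\dd U\dd V-\dd Y^2$ at $\cP$, the horizons are $U=0$ and $V=0$, and their future directed generators are along $\pp_V$ and $\pp_U$ respectively. Thus, for $i=1,2$,
\begin{align}
\label{adapted}
g_{VV}=g_{Vi}&=0\quad\text{on }U=0,\nn\\
g_{UU}=g_{Ui}&=0\quad\text{on }V=0.
\end{align}
The normal exponential map of $\cS$ provides such a chart, with $U,V$ the components along the two null normals. The local frame is a small cube $|X^\mu|\le L$ inside a convex normal neighbourhood. We use $L$ as the unit of length and put
\begin{equation}
\eps=\frac1{aL},\qquad \delta=\eps\,e^{|\eta|}.
\end{equation}
The local Rindler observer follows $X=\eps\Lambda_\eta(-1,1,0,0)$ and leaves the frame at $\delta=1$. Up to relative errors $O(\delta)$, its acceleration is $a$ and its proper time is $\tau=\eta/a$ (see \app{app:A}).

Let $\phi$ be a hermitian scalar field, with $\Omega$ in the domain of all its polynomials. The fields carried by the observer are
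\begin{equation}
\label{scaled}
\phi_{\eps,\eta}(f)=Z(\eps)\int\dd^4x\,f(x)\,\phi(\eps\Lambda_\eta x),
\end{equation}
where $f\in C_0^\infty(\mathbb R^4)$, $Z(\eps)>0$, and $\dd^4x$ is the Minkowski volume element. If $A$ is a polynomial in the symbols $\phi(f)$, we write $A_{\eps,\eta}$ and $A_0$ for the same polynomial in $\phi_{\eps,\eta}$ and in $\phi_0$. We make two assumptions.

\emph{Localization.} Hermitian polynomials in fields smeared in the part $W_+$ of the cube map $\Omega$ into $H$. Those smeared in the part $W_-$ map it into $H'$.

This holds whenever the polynomials have closures affiliated with $\cM$ and $\cM'$ respectively. The main example is the algebra of the domain of dependence of a part of a Cauchy surface whose boundary agrees with $\cS$ near $\cP$. Nothing is required of the region away from $\cP$.

\emph{Scaling limit} \cite{hns,fh}. For some $Z$ and some Wightman field $\phi_0$, every polynomial satisfies
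\begin{equation}
\label{scaling}
\lim_{\eps\to0}\langle\Omega,A_{\eps,0}\Omega\rangle=\langle\Omega_0,A_0\Omega_0\rangle.
\end{equation}

The quantity of interest is the difference between the geometric evolution and the modular one,
\begin{equation}
\label{error}
\cE_A(\eps,\eta)=A_{\eps,\eta}\Omega-e^{i\eta K}A_{\eps,0}\Omega.
\end{equation}
Here $K$ belongs to the fixed region and the fixed state. It does not depend on $\eps$.

\begin{theorem}
\label{thm:general}
Under these two assumptions, for every polynomial $A$ and every real $\eta$,
\begin{equation}
\label{convergence}
\lim_{\eps\to0}\|\cE_A(\eps,\eta)\|=0.
\end{equation}
Moreover, the spectral measure of $K$ in $A_{\eps,0}\Omega$ converges weakly to that of $K_0$ in $A_0\Omega_0$.
\end{theorem}

The use of both wedges of a scaling limit goes back to the type arguments of \cite{fredenhagen,wollenberg,verch}, and ultrapowers are a familiar tool in modular theory \cite{ah}. We combine them with \eq{rvd}.

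\begin{proof}
Fix a sequence $\eps_m\to0$ and a free ultrafilter. Let $\widehat\cH$ be the ultrapower of $\cH$, that is, the space of bounded sequences modulo null sequences, with the inner product given by the limit along the ultrafilter. Bounded operators on $\cH$ act on it term by term. By \eq{scaling},
\begin{equation*}
T:\ A_0\Omega_0\longmapsto(A_{\eps_m,0}\Omega)_m
\end{equation*}
extends to a complex linear isometry from the Wightman Hilbert space into $\widehat\cH$.

Localization gives $PT\psi=T\psi$ for $\psi=A_0\Omega_0$ with $A$ hermitian and supported in $W_+$. It also gives $PT\psi=0$ for $\psi=iA_0\Omega_0$ with $A$ hermitian and supported in $W_-$. By the Bisognano--Wichmann theorem these vectors are dense in $H_0$ and in its real orthogonal complement $iH_0'$. Hence $PT=TP_0$, where $P_0$ projects onto $H_0$. \eq{rvd} now gives $\varrho T=T\varrho_0$, and polynomial approximation gives
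\begin{equation}
\label{intertwine}
F(\varrho)\,T=T\,F(\varrho_0)
\end{equation}
for every continuous $F$ on $[0,1]$. Since $\varrho_0$ has no eigenvalue at $0$ or $1$, this yields the statement about spectral measures along the ultrafilter.

We have $e^{i\eta K}=F_\eta(\varrho)$, where $|F_\eta|\le1$ and $F_\eta$ is continuous on $(0,1)$. Let $0\le\chi\le1$ be continuous with compact support in $(0,1)$. Applying \eq{intertwine} to $\chi F_\eta$ and to $1-\chi$, we find
\begin{equation*}
\|(e^{i\eta K}T-Te^{i\eta K_0})\psi\|\le2\|(1-\chi(\varrho_0))\psi\|.
\end{equation*}
The right side tends to zero as $\chi\uparrow1$. By Lorentz covariance of $\phi_0$, the vector $Te^{i\eta K_0}A_0\Omega_0$ is the sequence $(A_{\eps_m,\eta}\Omega)_m$. So $\|\cE_A(\eps_m,\eta)\|$ tends to zero along the ultrafilter. The sequence $\eps_m$ was arbitrary, and both limits therefore hold as $\eps\to0$.
\end{proof}

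The state is exactly thermal for $e^{i\eta K}$ at inverse temperature $2\pi$. Theorem~\ref{thm:general} identifies this flow with the observer's evolution through the proper time $\eta/a$. This is the sense in which the horizon has the temperature $a/2\pi$.

\section{Timing the observer}
\label{sec:timing}

We next ask how large the error is and how long it stays small. Let $\phi$ be the Klein--Gordon field with any mass and curvature coupling, and take $Z(\eps)=\eps$. By a Hadamard state we mean a state of the Weyl algebra with correlation distributions of all orders and a Hadamard two-point function $\omega_2$ \cite{kw}. It need not be Gaussian, stationary or pure. By a theorem of Sanders \cite{sanders}, its truncated $n$-point functions are smooth for all $n\ne2$.

Let $\cM$ be any von Neumann algebra that contains the Weyl operators of the part $W_+$ of the cube and commutes with those of the part $W_-$. Localization holds because polynomials and their adjoints are limits, on $\Omega$, of difference quotients of products of Weyl operators. In \app{app:A} we show that
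\begin{align}
\label{twopoint}
&\langle\Omega,\phi_{\eps,\eta}(f_1)\phi_{\eps,\eta}(f_2)\Omega\rangle\nn\\
&\qquad=\langle\Omega_0,\phi_0(f_1)\phi_0(f_2)\Omega_0\rangle+O(\delta),
\end{align}
where $\phi_0$ is the free massless field. The other truncated functions scale to zero, so Theorem~\ref{thm:general} applies.

It applies also to $A=e^{i\phi(f)}$ with $f$ real. Indeed, the Taylor remainder of the exponential on $\Omega$ is at most $\|\phi_{\eps,\eta}(f)^n\Omega\|/n!$, whose limit as $\eps\to0$ vanishes as $n\to\infty$. The modular energy distribution of a small coherent excitation therefore tends to the Rindler boost energy distribution. Such distributions were studied in \cite{basso} within the reference theory.

\begin{theorem}
\label{thm:rate}
Let $\Omega$ be any Hadamard state, and let $A$ be a polynomial with test functions in $C_0^\infty(W_+)$. There is $\delta_0\in(0,1)$ such that, for all $\eps,\eta$ with $\delta\le\delta_0$,
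\begin{align}
\|\Delta^\alpha\cE_A(\eps,\eta)\|&\le C_\alpha\,\frac{e^{|\eta|}}{aL},&&0<\alpha<\tfrac12,\label{main}\\
\|\cE_A(\eps,\eta)\|&\le C_m\,|\ln\delta|^{-m},&&m=1,2,\dots\label{mainlog}
\end{align}
Apart from $A$, $\alpha$ and $m$, the constants depend only on the metric, the field equation and the correlation functions near the cube. They do not depend on $\cM$.
\end{theorem}

Both errors thus vanish uniformly for $|\eta|\le c\ln(aL)$ with any $c<1$, while the observer leaves the frame at $|\eta|=\ln(aL)$. The case $\alpha=1/4$ is the KMS norm. By \eq{tails}, it shows for example that $|\langle B\Omega,\cE_A\rangle|\le C\|B\|\delta$ for every $B\in\cM'$.

The proof has two parts. Take real $f_1,\dots,f_l\in C_0^\infty(W_+)$, put $\check f(u,v,y)=f(-u,-v,y)$, and define
\begin{align}
\Psi_+(\eta)&={:}\phi_{\eps,\eta}(f_1)\cdots\phi_{\eps,\eta}(f_l){:}\,\Omega\ \in H,\nn\\
\Psi_-(\eta)&={:}\phi_{\eps,\eta}(\check f_1)\cdots\phi_{\eps,\eta}(\check f_l){:}\,\Omega\ \in H',
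\end{align}
with Wick ordering relative to $\omega_2$. In the Minkowski vacuum, $\Psi_-$ is the continuation of $\Psi_+$ through $i\pi$. On a smooth spacetime there need be no continuation, and the first part supplies a substitute on the rectangle
\begin{equation*}
Q_R=\{z:\ |\mathrm{Re}\,z|\le R,\ 0\le\mathrm{Im}\,z\le\pi\}.
\end{equation*}

\begin{lemma}
\label{lem:holo}
There is $\delta_1\in(0,1/e]$ with the following property. If $R=\ln(\delta_1/\eps)\ge2$, there is a smooth $\Psi:Q_R\to\cH$, holomorphic in the interior, such that $\|\Psi^{(m)}\|\le C_m$ for all $m\ge0$ and
\begin{align}
\label{holo}
&\|\Psi(\eta)-\Psi_+(\eta)\|+\|\Psi(\eta+i\pi)-\Psi_-(\eta)\|\nn\\
&\qquad\le C_N\,e^{-N(R-|\eta|)}
\end{align}
for all $N$ and $|\eta|\le R$. The constants are independent of $\eps$.
\end{lemma}

The second part shows that any such function is close to a modular orbit. Write $E_n=\one_{|K|\le n}$ for real $n\ge1$.

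\begin{lemma}
\label{lem:rect}
Let $R\ge2$ and let $N\ge2$ be an integer. Suppose that $\Psi:Q_R\to\cH$ is continuous, holomorphic in the interior, obeys $\|\Psi\|,\|\Psi'\|\le1$, and satisfies
\begin{equation*}
\mathrm{dist}(\Psi(\eta),H)+\mathrm{dist}(\Psi(\eta+i\pi),H')\le d(\eta),
\end{equation*}
where $d(\eta)=e^{-(N+1)(R-|\eta|)}$. Then for $|\eta|\le R$,
\begin{equation}
\label{rect}
\|E_n(\Psi(\eta)-e^{i\eta K}\Psi(0))\|\le C_N\,e^{4n/N}e^{|\eta|-R},
\end{equation}
with $C_N$ depending only on $N$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}. The important feature of \eq{rect} is that the growth rate $4/N$ can be made as small as we wish.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Wick's theorem, $A_{\eps,\eta}\Omega$ is a finite linear combination of $\Omega$ and vectors of the form $\Psi_+(\eta)$. By \eq{twopoint} the coefficients are constant up to $O(\delta)$. In view of \eq{tails} it is enough to estimate
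\begin{equation*}
\psi=\Psi_+(\eta)-e^{i\eta K}\Psi_+(0)\in H.
\end{equation*}
Take $\delta_0=e^{-2}\delta_1$. Since $e^{|\eta|-R}=\delta/\delta_1$, the two lemmas give
\begin{equation}
\label{window}
\|E_n\psi\|\le C_N\,e^{4n/N}\delta\qquad\text{for every }N\ge2.
\end{equation}
By \eq{J}, the spectral measure of $K$ in $\psi$ obeys $\mu(-\dd k)=e^{-2\pi k}\mu(\dd k)$ for finite $k$. With $\gamma=4\pi\min(\alpha,\frac12-\alpha)$ it follows that
\begin{equation*}
\|\Delta^\alpha\psi\|^2\le2\sum_{n=1}^\infty e^{-\gamma(n-1)}\|E_n\psi\|^2.
\end{equation*}
Choosing $N>8/\gamma$ proves \eq{main}.

For \eq{mainlog}, take $n=|\ln\delta|$ and $N=8$. Then $\|E_n\psi\|\le C\delta^{1/2}$, and \eq{tails} controls the part $K<-n$. It remains to bound $\Phi=\one_{K>n}\Psi$ at $s=0$ and $s=\eta$.

On the part $|\mathrm{Re}\,z-s|\le1$ of $Q_R$ we have $\|\Phi\|\le C$. On its upper edge $\|\Phi\|\le C\delta$, by \eq{holo} and \eq{tails} for $H'$. Compare the subharmonic function $\ln(\|\Phi\|/C)$ with the harmonic function
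\begin{equation*}
\ln\delta\,\cos\frac{\pi(\mathrm{Re}\,z-s)}2\,\frac{\sinh(\pi\,\mathrm{Im}\,z/2)}{\sinh(\pi^2/2)}.
\end{equation*}
This gives $\|\Phi(s+i\sigma)\|\le C\delta^{c\sigma}$ for $0\le\sigma\le\pi$, with an absolute constant $c>0$. The finite difference $\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}\Phi(s+ij\sigma)$ is $O(\sigma^{2m})$, because $\Psi^{(2m)}$ is bounded. Taking $\sigma=n^{-1/2}$, we obtain for large $n$
\begin{equation*}
\|\Phi(s)\|\le C_m\big(e^{-c\sqrt n}+n^{-m}\big).
\end{equation*}
For bounded $n$ the claim is trivial, so \eq{mainlog} follows.
\end{proof}

One may wonder whether the power of $aL$ in \eq{main}, or the weight $\Delta^\alpha$, is an artefact of the method. Neither is. Note that Theorem~\ref{thm:rate} applies equally to the other side of the horizon, where the modular operator is $\Delta^{-1}$.

\begin{theorem}
\label{thm:sharp}
(i) Suppose that the extrinsic curvature of $\cS$ is nonzero at $\cP$. For every Hadamard state, every adapted chart and every $\eta\ne0$, there are real $f_\pm\in C_0^\infty(W_\pm)$ and $c>0$ such that
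\begin{equation}
\label{lower}
\|\Delta^{\alpha}\cE_{\phi(f_+)}\|+\|\Delta^{-\alpha}\cE_{\phi(f_-)}\|\ge\frac{c}{aL}
\end{equation}
for all $0<\alpha<1/2$ and all sufficiently large $aL$.

(ii) For the massless field in a Minkowski wedge, there are a Gaussian Hadamard state and a real $f\in C_0^\infty(W_+)$ such that no bound $\|\cE_{\phi(f)}\|\le C\delta^\gamma$ with $\gamma>0$ holds for all small $\delta$.
\end{theorem}

The proof is given in \app{app:C}.

\section{Summary}
\label{sec:summary}

Near any smooth point of the edge of a region, the modular flow of a state with a Wightman scaling limit becomes the boost. For the Klein--Gordon field this covers every Hadamard state on every smooth globally hyperbolic four-dimensional spacetime. The condition $aL\gg1$ of \cite{singh} is then sharpened to $e^{a|\tau|}\ll aL$, with $\tau=\eta/a$. The ratio of these two quantities bounds the departure from thermal evolution in the norms of \eq{main}, and includes the effects of curvature, mass, the state and the shape of the region.

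We have not obtained a rate for interacting fields. Nor have we proved convergence of the mean modular energy, and hence of the relative entropy, since weak convergence of a distribution does not control its mean.

\appendix

\section{Detailed derivation of \eq{holo}}
\label{app:A}

All constants below are uniform in $\eps$ and $\eta$. We write $O(\delta^\infty)$ for a quantity that is $O(\delta^N)$ for every $N$.

\subsection{The geometry seen by the observer}

Put
\begin{align*}
\theta&=(\theta_-,\theta_+,\theta_0)=\delta^{-1}(\eps e^{-\eta},\eps e^{\eta},\eps)\in[0,1]^3,\\
D_\theta x&=(\theta_-u,\theta_+v,\theta_0y).
\end{align*}
Then $\eps\Lambda_\eta x=D_\theta(\delta x)$ and $\theta_-\theta_+=\theta_0^2$. By \eq{adapted} we can write $g_{VV}=U\tilde g_{VV}$ and $g_{Vi}=U\tilde g_{Vi}$ with smooth $\tilde g$. The metric $g^\theta=\theta_0^{-2}D_\theta^*g$ therefore has the components
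\begin{align}
g^\theta_{uv}&=g_{UV}\circ D_\theta,&g^\theta_{vv}&=\theta_+u\,\tilde g_{VV}\circ D_\theta,\nn\\
g^\theta_{ij}&=g_{ij}\circ D_\theta,&g^\theta_{vi}&=\theta_0\,u\,\tilde g_{Vi}\circ D_\theta,
\end{align}
and similarly for $g^\theta_{uu}$ and $g^\theta_{ui}$. No negative power of $\theta$ appears. This is the mechanism of the Penrose limit \cite{penrose}, and it is the reason for using an adapted chart.

These formulas define a smooth family for all $\theta$ in the compact set $[0,1]^3$, equal to the Minkowski metric at the origin. In the observer's coordinates $x$ the physical metric is $\eps^2g^\theta_{\mu\nu}(\delta x)$. This justifies the statements about acceleration and proper time in \sect{sec:zoom}.

By compactness and the inverse function theorem, there is a ball $\cB$ about the origin, inside the cube and independent of $\theta$, with the following properties. Each $g^\theta$ is Lorentzian on $\cB$ and has an orthonormal frame, smooth in $\theta$, that is the standard frame at the origin. For $X,X'\in\cB$, the frame components $\xi^\theta(X,X')$ of $\exp_{X'}^{-1}X$ are smooth in all variables, and $|\xi^\theta|$ is comparable with $|X-X'|$. The inverse relation is
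\begin{equation}
X=X'+M^\theta(\xi,X')\,\xi,\qquad M^\theta(0,0)=1,
\end{equation}
with a smooth matrix $M^\theta$.

\subsection{Expanding the two-point function}

Let $\xi(X,X')$ denote the same components for $g$ itself, and define
\begin{align*}
G_0(\xi)&=\frac1{4\pi^2}\big[\,|\vec\xi\,|^2-(\xi^0-i0)^2\big]^{-1},\\
G_1(\xi)&=\ln\big[\,|\vec\xi\,|^2-(\xi^0-i0)^2\big],\qquad G_2(\xi)=1.
\end{align*}
The Hadamard condition \cite{kw} says that on a sufficiently small cube, for every $N$,
\begin{equation}
\label{hadamard}
\omega_2=\mathsf A\,G_0(\xi)+\mathsf B_N\,G_1(\xi)+\mathsf C_N.
\end{equation}
Here $\mathsf A=1+O(|X-X'|^2)$ and $\mathsf B_N$ are smooth, and $\mathsf C_N$ is of class $C^N$.

The map $D_\theta$ is a homothety from $g^\theta$ to $g$. Hence $\xi(\eps\Lambda_\eta x,\eps\Lambda_\eta x')$ equals $\eps\xi_\delta$ up to an orthochronous Lorentz transformation, where $\xi_\delta=\xi^\theta(\delta x,\delta x')/\delta$. The $G_j$ are Lorentz invariant, so the two-point function of $\phi_{\eps,\eta}$ is
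\begin{align}
\label{rescaled}
\omega_{\eps,\eta}={}&\mathsf A\,G_0(\xi_\delta)+\eps^2\mathsf B_NG_1(\xi_\delta)\nn\\
&+\eps^2(2\mathsf B_N\ln\eps+\mathsf C_N).
\end{align}
The coefficients are evaluated at $(D_\theta\delta x,D_\theta\delta x')$.

Test this against $F(x,x')$ supported in $(\cB/\delta)^2$. In the first term, replace $\delta$ by a variable $\rho\in[0,\delta]$ at fixed $\theta$, and use $\xi=\xi_\rho$ in place of $x$ as the integration variable. The term becomes
\begin{align*}
I(\rho)=\int&\dd^4\xi\,\dd^4x'\,G_0(\xi)\,\mathsf A^\theta(\rho\xi,\rho x')\\
&\times F\big(x'+M^\theta(\rho\xi,\rho x')\xi,\,x'\big).
\end{align*}
The smooth function $\mathsf A^\theta$ includes the Jacobian, and $\mathsf A^\theta(0,0)=1$. On the support of the integrand, $(\rho\xi,\rho x')$ stays in a fixed compact set and $|\xi|\le C|x-x'|$. Since $G_0$ is tempered, each derivative $I^{(j)}(\rho)$ is bounded by a Schwartz seminorm of $F$, uniformly in $\rho$ and $\theta$. At $\rho=0$ it is the pairing of $G_0(x-x')$ with a differential operator with polynomial coefficients applied to $F$.

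Now apply Taylor's formula to $I$, and treat the second term of \eq{rescaled} in the same way. For the last term use the ordinary Taylor formula and $\eps^2|\ln\eps|\le\delta$. Writing $G_j[F]$ for the pairing of $G_j(x-x')$ with $F$, we obtain
\begin{equation}
\label{expansion}
\omega_{\eps,\eta}[F]=G_0[F]+\delta\sum_{j=0}^2G_j[\mathcal D_jF]+O(\delta^N).
\end{equation}
The $\mathcal D_j$ are differential operators with polynomial coefficients. For fixed $N$ their orders, degrees and coefficients are uniformly bounded. The remainder is at most $\delta^N$ times a fixed Schwartz seminorm of $F$. In particular, \eq{twopoint} holds.

\subsection{Test functions that almost annihilate the state}

Let $\cN$ be the space of Schwartz functions $h$ whose transform $\hat h(k)=\int\dd^4x\,e^{ik\cdot x}h(x)$ vanishes on the closed solid forward cone. The cone is the closure of its interior, so all derivatives of $\hat h$ vanish there too. Thus $\cN$ is stable under differentiation and multiplication by polynomials, and all moments of $h\in\cN$ vanish.

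Each $G_j$ is a tempered boundary value of a function holomorphic for $-\mathrm{Im}\,\xi$ in the open forward cone. It is therefore a superposition of $e^{-ik\cdot\xi}$ with a tempered distribution supported in the closed cone. A distribution annihilates a test function that vanishes to infinite order on its support \cite[Thm.~2.3.3]{hormander}. Consequently
\begin{equation}
\label{vanish}
G_j[\mathcal D(\bar h\otimes h)]=0\qquad(h\in\cN)
\end{equation}
for every differential operator $\mathcal D$ with polynomial coefficients.

For a test density $\cF$ in the cube, define the seminorm
\begin{equation*}
q_N(\cF)=\|\phi(\cF)\Omega\|+\sup_{\|\chi\|_{C^N}\le1}\Big|\int\cF\chi\Big|.
\end{equation*}
Let $[h]_\eta$ be the density with $\phi([h]_\eta)=\phi_{\eps,\eta}(h)$. Suppose that $h$, which may depend on $\eps$ and $\eta$, is supported in $\cB/\delta$ and stays in a bounded set of Schwartz space. Then \eq{expansion} gives
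\begin{equation}
\label{qbound}
q_N([h]_\eta)\le C.
\end{equation}
If in addition $h=h_*+O(\delta^\infty)$ in Schwartz space for a fixed $h_*\in\cN$, then
\begin{equation}
\label{qsmall}
q_N([h]_\eta)\le C_N\delta^N.
\end{equation}
For the first term of $q_N$, this follows from \eq{expansion} at order $2N$ and \eq{vanish}. For the second, expand $\chi(\eps\Lambda_\eta x)$ by Taylor's formula and use the vanishing moments of $h_*$.

\subsection{The holomorphic function}

Choose $\delta_1\le1/e$ so that all the $f_i$ are supported in $\cB/(e\delta_1)$. Let $f$ be one of them and put $f^s=f\circ\Lambda_{-s}$, so that $[f^s]_\eta=[f]_{\eta+s}$. By \eq{qbound}, the densities $[f]_s$ and $[\check f]_s$, and each of their $s$-derivatives, are bounded in $q_N$ for $|s|\le R+1$. With $c(z)=e^{-z^2}/(2\pi iz)$, define
\begin{align}
\label{cauchy}
\cF(z)=\int_{-R-1}^{R+1}\dd s\,\big\{&c(s-z)[f]_s\nn\\
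&-c(s+i\pi-z)[\check f]_s\big\}.
\end{align}
This is holomorphic away from the lines $\mathrm{Im}\,z=0,\pi$. For $|\mathrm{Re}\,z|\le R$ it has smooth boundary values on either side of them, and it is uniformly bounded in $q_N$ for $|\mathrm{Im}\,z|\le2\pi$, as is each derivative. To see this, integrate by parts to move the derivatives onto the densities, and subtract their values at $s=\mathrm{Re}\,z$ near the pole. The Plemelj formulas give
\begin{align}
\label{plemelj}
\cF(\eta+i0)&=[f]_\eta+\cF(\eta-i0),\nn\\
\cF(\eta+i\pi-i0)&=[\check f]_\eta+\cF(\eta+i\pi+i0).
\end{align}

We claim that the last term in each line is $O(\delta^N)$ in $q_N$. Put $r=(R-|\eta|)/4$. We may assume $r\ge1$, as otherwise boundedness suffices. Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. Inserting $\chi((s-\eta)/r)$ in \eq{cauchy} changes $\cF(\eta-i0)$ by $O(e^{-r^2})=O(\delta^\infty)$ in $q_N$. What remains is $[h]_\eta$, with
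\begin{equation*}
h=\int\dd s\,\chi(s/r)\big\{c(s+i0)f^s-c(s+i\pi)\check f^s\big\}.
\end{equation*}
Since $e^{2r}\le\delta_1/\delta$, this function is supported in $\cB/\delta$. The Schwartz seminorms of $f^s$ and $\check f^s$ grow at most exponentially in $|s|$. Hence $h=h_*+O(\delta^\infty)$, where $h_*$ is the same integral without $\chi$.

To see that $h_*\in\cN$, write $k\cdot x=k_uu+k_vv+k_iy^i$. On the forward cone $k_u,k_v\ge0$. For $x\in W_+$ and $0\le\sigma\le\pi$,
\begin{equation*}
\mathrm{Im}\,(k\cdot\Lambda_{s+i\sigma}x)=(k_ve^sv-k_ue^{-s}u)\sin\sigma\ge0.
\end{equation*}
The entire function $z\mapsto\int\dd^4x\,f(x)e^{ik\cdot\Lambda_zx}$ is therefore bounded on the strip $0\le\mathrm{Im}\,z\le\pi$. On the two edges it equals the transforms of $f^s$ and $\check f^s$. The pole of $c(z+i0)$ lies outside the strip, so Cauchy's theorem gives $\hat h_*(k)=0$. Now \eq{qsmall} proves the claim for the first line of \eq{plemelj}. The second line is treated identically, with the pole above the strip.

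Finally we pass to Wick products. The cumulant expansion of $\|{:}\phi(\cF_1)\cdots\phi(\cF_l){:}\,\Omega\|^2$ is a finite sum of products of factors $\omega_2(\bar\cF_i,\cF_j)$ and of smooth kernels tested on the remaining densities. Here we use \cite{sanders}, and the fact that Wick ordering removes the factors $\omega_2$ within each of the two products. Bound $\omega_2$ by the Cauchy--Schwarz inequality. Bound each smooth kernel by cutting it off outside the cube and expanding it in a Fourier series with rapidly decreasing coefficients. This gives
\begin{equation}
\label{wick}
\|{:}\phi(\cF_1)\cdots\phi(\cF_l){:}\,\Omega\|\le C_N\prod_{i}q_N(\cF_i).
\end{equation}
Let $\cF_i(z)$ be \eq{cauchy} for $f_i$, with boundary values taken from inside $Q_R$, and put
\begin{equation*}
\Psi(z)={:}\phi(\cF_1(z))\cdots\phi(\cF_l(z)){:}\,\Omega.
\end{equation*}
By multilinearity, \eq{plemelj} and \eq{wick} give all the assertions of Lemma~\ref{lem:holo}.

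\section{Detailed derivation of \eq{rect}}
\label{app:B}

The idea of reflecting a function on a strip to make it periodic comes from Borchers' theorem and Florig's proof of it \cite{borchers,florig}; see also \cite{fredenhagen,by}. Here the strip is finite and the reflections are only approximate. Constants depend only on $N$.

We work in the range of $E_n$, where $S=Je^{-\pi K}$ is bounded. Put
\begin{equation*}
w(z)=e^{-izK}E_n\Psi(z),\qquad z\in Q_R.
\end{equation*}
We must bound $w(\eta)-w(0)$. Define $w(z)=Sw(\bar z)$ on the reflected rectangle below the real axis. Then $w$ is holomorphic inside both rectangles and $\|w\|\le e^{\pi n}$. For real $\eta$, the symbol $w(\eta)$ means the value from above, so $\|w(\eta)\|\le1$.

The operator $S$ commutes with $e^{-i\eta K}$. By \eq{J} it fixes both $E_nH$ and $e^{\pi K}E_nH'$ pointwise. The hypothesis therefore gives
\begin{align}
\label{jumps}
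\|(1-S)w(\eta)\|&\le2e^{\pi n}d(\eta),\nn\\
\|(1-S)w(\eta+i\pi)\|&\le2e^{\pi n}d(\eta).
\end{align}
Apply Cauchy's formula on both rectangles with the $2\pi i$-periodic kernel $(1-e^{z-z'})^{-1}$, and add the results. For $z$ inside $Q_R$,
\begin{equation}
\label{periodic}
w(z)=\int\frac{\dd\mathfrak m(z')}{1-e^{z-z'}}.
\end{equation}
The vector measure $\mathfrak m$ lives on the horizontal segments $\mathrm{Im}\,z'=0,\pi$ and on the vertical segments $\mathrm{Re}\,z'=\pm R$, $|\mathrm{Im}\,z'|\le\pi$. On the former only the jumps in \eq{jumps} contribute, and on the latter $d=1$. With $\eta'=\mathrm{Re}\,z'$, the density of $\mathfrak m$ is thus at most $e^{\pi n}d(\eta')$ everywhere.

Set $t=e^{z-z'}$ and insert in \eq{periodic} the identities
\begin{align*}
\frac1{1-t}&=\sum_{j=0}^{N-1}t^j+\frac{t^N}{1-t}&&(\eta'\ge0),\\
\frac1{1-t}&=-\sum_{j=1}^{N-1}t^{-j}-\frac{t^{-N}}{1-t^{-1}}&&(\eta'<0).
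\end{align*}
The finite sums produce a Laurent polynomial in $e^z$,
\begin{equation*}
\Pi(z)=\sum_{|j|<N}c_je^{jz},\qquad\|c_j\|\le Ce^{\pi n}e^{-|j|R}.
\end{equation*}
Take $z=\eta+i\sigma$ with $|\eta|\le R-1$ and $0<\sigma\le1$. Both remainders are bounded by $Ce^{N(|\eta|-|\eta'|)}(1+|z-z'|^{-1})$. Integrating against $\mathfrak m$, we find
\begin{align*}
\|w(z)-\Pi(z)\|\le{}&Ce^{\pi n}e^{-N(R-|\eta|)}\\
&\times\big(1+e^{-(R-|\eta|)}|\ln\sigma|\big).
\end{align*}
Choose $\sigma=e^{-N(R-|\eta|)}$, so that the last factor is bounded. On $Q_R$ we have $\|w'\|+\|\Pi'\|\le C(n+1)e^{\pi n}\le Ce^{4n}$. Moving down to the real axis therefore gives
\begin{equation*}
\|w(\eta)-\Pi(\eta)\|\le Ce^{4n}e^{-N(R-|\eta|)}.
\end{equation*}

The large factor $e^{4n}$ can be absorbed by shortening the interval. Put $r=R-1-4n/N$ and suppose that $r\ge1$. For $|\eta|\le r$ we then have
\begin{equation}
\label{short}
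\|w(\eta)-\Pi(\eta)\|\le Ce^{|\eta|-r}.
\end{equation}
Since $\|w(\eta)\|\le1$, it follows that $\|\Pi\|\le C$ on $[-r,r]$, with a constant independent of $n$. Evaluate $\Pi$ at $2N-1$ equally spaced points of $[r-1,r]$ and invert the Vandermonde matrix. This gives $\|c_j\|e^{jr}\le C$. The interval $[-r,1-r]$ gives $\|c_j\|e^{-jr}\le C$ in the same way. Hence $\|c_j\|\le Ce^{-|j|r}$, and \eq{short} yields $\|w(\eta)-c_0\|\le Ce^{|\eta|-r}$. Therefore
\begin{equation*}
\|w(\eta)-w(0)\|\le Ce^{|\eta|-r}\qquad(|\eta|\le r).
\end{equation*}
If $r<1$ or $|\eta|>r$, the same bound follows from $\|w(\eta)\|\le1$. Substituting the value of $r$ proves Lemma~\ref{lem:rect}.

\section{Detailed proof of Theorem~\ref{thm:sharp}}
\label{app:C}

\subsection{The power of $aL$}

Put $\Psi_\pm(\eta)=\phi_{\eps,\eta}(f_\pm)\Omega$ and $\cE_\pm=\cE_{\phi(f_\pm)}$. The summands with $K=\pm\infty$ do not contribute to inner products between $H'$ and $H$. Unitarity of the modular flow on the remaining summand gives
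\begin{align*}
&\langle\Psi_-(\eta),\Psi_+(\eta)\rangle-\langle\Psi_-(0),\Psi_+(0)\rangle\\
&\qquad=\langle\Psi_-(\eta),\cE_+\rangle+\langle\cE_-,e^{i\eta K}\Psi_+(0)\rangle.
\end{align*}
By \eq{tails}, the right side is at most a constant times the left side of \eq{lower}. So it is enough to make the difference of correlators at least $c\eps$ in magnitude.

Points $x\in W_+$ and $x'\in W_-$ are spacelike separated. With $\zeta=x-x'$, the squared geodesic interval between $\eps x$ and $\eps x'$ is $\eps^2(\zeta\cdot\zeta+\eps\Gamma+O(\eps^2))$, where
\begin{equation*}
\Gamma(x,x')=\tfrac12(x+x')^\lambda\,\pp_\lambda g_{\mu\nu}(\cP)\,\zeta^\mu\zeta^\nu.
\end{equation*}
\eq{hadamard} then gives, uniformly on compact subsets of $W_+\times W_-$,
\begin{equation*}
\omega_{\eps,0}=G_0(\zeta)+\frac{\eps\,\Gamma}{4\pi^2(\zeta\cdot\zeta)^2}+O(\eps^2\ln\eps).
\end{equation*}
Suppose that $\Gamma(\Lambda_\eta x,\Lambda_\eta x')=\Gamma(x,x')$ on $W_+\times W_-$. As $\Gamma$ is a polynomial, this then holds for all $x,x'$. For purely transverse $\zeta$ we have
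\begin{equation*}
\Gamma=(u\,\pp_Ug_{ij}+v\,\pp_Vg_{ij})\,\zeta^i\zeta^j.
\end{equation*}
Since $\eta\ne0$, invariance forces $\pp_Ug_{ij}=\pp_Vg_{ij}=0$ at $\cP$. Up to a constant factor these are the two null extrinsic curvatures of $\cS$, contrary to the hypothesis. So invariance fails at some pair of points. Nonnegative bump functions $f_\pm$ concentrated near those points give \eq{lower}.

\subsection{The need for a weight}

Take the translation invariant Gaussian state with occupation numbers
\begin{equation*}
\nu(|\vec k|)=\exp\big[-\ln^{3/2}(2+|\vec k|)\big].
\end{equation*}
These decrease faster than any power. The two-point function thus exceeds that of the vacuum by a smooth kernel of positive type, and the state is Hadamard.

We first show that large modular energies are almost absent. Let $\tilde\Delta$ be the modular operator of the algebra of all of spacetime. Its real subspace contains $H$, so $\varrho\le\tilde\varrho$ by \eq{rvd}. For $0<t<1$ the function $\varrho\mapsto t\varrho/(1-(1-t)\varrho)$ is operator monotone on $[0,1]$. It equals $t/(t+e^{-2\pi K})$, including at $K=\pm\infty$. Taking $t=e^{-2\pi\kappa}$, we get
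\begin{equation*}
\|\one_{K\ge\kappa}\psi\|^2\le2\langle\psi,t(t+\tilde\Delta)^{-1}\psi\rangle.
\end{equation*}
On the one-particle space of the Araki--Woods representation \cite{aw}, $\tilde\Delta$ multiplies particle modes by $\nu/(1+\nu)$ and hole modes by $(1+\nu)/\nu$. Let $\psi=\phi_{\eps,0}(f)\Omega$. Momenta above $\eps^{-2}$ contribute $O(\eps^\infty)$, and the others contribute at most $Ct/\nu(\eps^{-2})$. Therefore
\begin{equation}
\label{absent}
\|\one_{K\ge\kappa}\psi\|=O(\eps^\infty)\qquad\text{for }\kappa=\ln^2\eps.
\end{equation}

Suppose now that $\|\cE_{\phi(f)}\|\le C\delta^\gamma$ for small $\delta$. The error is uniformly bounded because $\nu\le1$, so this estimate extends to all real $\eta$. Integrate \eq{error} against $\pi^{-1/2}e^{-\eta^2-2i\kappa\eta}$. The modular term becomes $e^{-(K-2\kappa)^2/4}\psi$, which is $O(\eps^\infty)$ by \eq{absent}. The norm of the geometric term is at least its vacuum value. With $\psi_0=\phi_0(f)\Omega_0$, scale invariance of the vacuum gives
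\begin{equation*}
\|e^{-(K_0-2\kappa)^2/4}\psi_0\|\le C\eps^\gamma=Ce^{-\gamma\sqrt\kappa}
\end{equation*}
for all large $\kappa$. Together with \eq{tails} for negative $K_0$, this implies
\begin{equation}
\label{gevrey}
\|K_0^{2m}\psi_0\|\le C^{m+1}(4m)!\qquad\text{for all }m.
\end{equation}

It remains to choose $f$ so that \eq{gevrey} fails. Use inertial coordinates $(x^0,x^1,y)$. For any real $p\in C_0^\infty(\{x^1>0\})$ on the slice $x^0=0$, the time-slice property gives a real $f\in C_0^\infty(W_+)$ with $\phi_0(f)=\int p\,\pp_0\phi_0$. The norm of $\psi_0$ is proportional to the homogeneous Sobolev norm of $p$ of order $1/2$, which dominates the $L^2$ norm for functions with a fixed compact support. By the wave equation, $-K_0^2$ acts on $p$ as
\begin{equation*}
(x^1\pp_1)^2+(x^1)^2\nabla_y^2.
\end{equation*}
Take $p=p_1(\ln x^1)\,p_2(y)$ with $p_2=1$ on a disc. Then \eq{gevrey} bounds $\|p_1^{(2m)}\|_{L^2}$, and hence $|p_1^{(2m-1)}(0)|$, by $C^{m+1}(4m)!$. By Borel's theorem there is $p_1\in C_0^\infty(\mathbb R)$ with $p_1^{(2m-1)}(0)=(5m)!$ for all $m\ge1$. For this choice the assumed estimate fails for every $\gamma>0$.

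\begin{thebibliography}{99}

\bibitem{jacobson} T.~Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).

\bibitem{paddy} T.~Padmanabhan, Rep. Prog. Phys. \textbf{73}, 046901 (2010).

\bibitem{unruh} W.~G.~Unruh, Phys. Rev. D \textbf{14}, 870 (1976).

\bibitem{bw} J.~J.~Bisognano and E.~H.~Wichmann, J. Math. Phys. \textbf{16}, 985 (1975).

\bibitem{sewell} G.~L.~Sewell, Ann. Phys. (N.Y.) \textbf{141}, 201 (1982).

\bibitem{kw} B.~S.~Kay and R.~M.~Wald, Phys. Rep. \textbf{207}, 49 (1991).

\bibitem{singh} S.~Singh, \emph{Thermodynamics of Gravity in Local Frames}, arXiv:2411.01868.

\bibitem{hns} R.~Haag, H.~Narnhofer and U.~Stein, Commun. Math. Phys. \textbf{94}, 219 (1984).

\bibitem{fh} K.~Fredenhagen and R.~Haag, Commun. Math. Phys. \textbf{108}, 91 (1987).

\bibitem{mp} V.~Moretti and N.~Pinamonti, Commun. Math. Phys. \textbf{309}, 295 (2012).

\bibitem{kpv} F.~Kurpicz, N.~Pinamonti and R.~Verch, Lett. Math. Phys. \textbf{111}, 110 (2021).

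\bibitem{hari} Hari~K and D.~Kothawala, \emph{Effect of tidal curvature on dynamics of accelerated probes}, arXiv:2106.14496.

\bibitem{dm} P.~Dorau and A.~Much, \emph{From quantum relative entropy to the semiclassical Einstein equations}, arXiv:2510.24491.

\bibitem{basso} M.~L.~W.~Basso, \emph{Modular fluctuation relations on local causal horizons}, arXiv:2611.33384.

\bibitem{sorce} J.~Sorce, \emph{Analyticity and the Unruh effect: a study of local modular flow}, arXiv:2403.18937; see Sec.~5.1 for the conjecture.

\bibitem{fredenhagen} K.~Fredenhagen, Commun. Math. Phys. \textbf{97}, 79 (1985).

\bibitem{by} H.-J.~Borchers and J.~Yngvason, J. Math. Phys. \textbf{40}, 601 (1999), arXiv:math-ph/9805013.

\bibitem{hollands} S.~Hollands, \emph{Relative entropy close to the edge}, arXiv:1805.10006.

\bibitem{bp} S.~Balakrishnan and O.~Parrikar, \emph{Modular Hamiltonians for Euclidean path integral states}, arXiv:2002.00018.

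\bibitem{wollenberg} M.~Wollenberg, \emph{Scaling limits and type of local algebras over curved spacetime}, in \emph{Operator Algebras and Topology}, Pitman Res. Notes Math. \textbf{270} (Longman, 1992).

\bibitem{verch} R.~Verch, \emph{Scaling algebras, the renormalization group and the principle of local stability in algebraic quantum field theory}, arXiv:funct-an/9611004.

\bibitem{rvd} M.~A.~Rieffel and A.~Van~Daele, Pacific J. Math. \textbf{69}, 187 (1977).

\bibitem{cll} R.~Correa da Silva, G.~Lechner and R.~Longo, \emph{Standard Subspaces and Modular Theory -- General Theory and Applications to QFT}, arXiv:2611.08668.

\bibitem{ah} H.~Ando and U.~Haagerup, J. Funct. Anal. \textbf{266}, 6842 (2014).

\bibitem{sanders} K.~Sanders, Commun. Math. Phys. \textbf{295}, 485 (2010).

\bibitem{penrose} R.~Penrose, \emph{Any space-time has a plane wave as a limit}, in \emph{Differential Geometry and Relativity} (Reidel, 1976).

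\bibitem{hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1990).

\bibitem{borchers} H.-J.~Borchers, Commun. Math. Phys. \textbf{143}, 315 (1992).

\bibitem{florig} M.~Florig, J. Math. Phys. \textbf{39}, 3242 (1998).

\bibitem{aw} H.~Araki and E.~J.~Woods, J. Math. Phys. \textbf{4}, 637 (1963).

\end{thebibliography}

\end{document}
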